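# A short proof of the Bohr–Wheeler bifurcation in the liquid drop model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank proved that a locally unique smooth branch of non-spherical equilibria of the liquid drop model bifurcates from the ball of volume 10. We give a short, self-contained proof, which also shows that the branch is real-analytic. The main difficulty is the smooth dependence of the Coulomb potential on the shape. We reduce it to the product rule, the binomial series, and the local integrability of $|y|^{-2}$ in $\mathbb R^3$.

## 1. Introduction

Let $B\subset\mathbb R^3$ be the open unit ball, let $S=\partial B$, and write $\hat y=y/|y|$. On $S$, the symbols $\nabla$, $\nabla\cdot$ and $\Delta$ denote the intrinsic operators. For a positive function $\varphi$ on $S$ put

$$\Omega_\varphi=\{x:|x|<\varphi(\hat x)\},\qquad W=\sqrt{\varphi^2+|\nabla\varphi|^2},$$

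and define $F=H+V$ by

$$H(\varphi)=-\nabla\cdot\frac{\nabla\varphi}{\varphi W}+\frac3W-\frac W{\varphi^2},\qquad V(\varphi)(\omega)=\int_{\Omega_\varphi}\frac{dx}{|\varphi(\omega)\omega-x|}.$$

Thus $H$ is the mean curvature of $\partial\Omega_\varphi$ and $V$ is the Coulomb potential on it. The equation $F(\varphi)=\text{const}$ describes the volume-constrained critical points of

$$\mathcal I[\Omega]=\operatorname{Per}\Omega+\frac12\iint_{\Omega\times\Omega}\frac{dx\,dy}{|x-y|}.$$

Fix $0<\alpha<1$. Let $X\subset C^{2,\alpha}(S)$ and $Y\subset C^{0,\alpha}(S)$ be the closed subspaces of functions that depend only on $|\omega_3|$. Set

$$R_*=\Big(\frac{30}{4\pi}\Big)^{1/3},\qquad P(\omega)=\frac{3\omega_3^2-1}2 .$$

**Theorem.** *There are $\varepsilon>0$ and real-analytic (in particular $C^\infty$) curves $s\mapsto R_s\in(0,\infty)$ and $s\mapsto\chi_s\in C^{2,\alpha}(S)$, defined for $|s|<\varepsilon$, such that:*

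- *(a) $R_s\to R_*$ and $s^{-1}\chi_s\to P$ in $C^{2,\alpha}(S)$ as $s\to0$;*
- *(b) $\chi_s\in X$ and $\int_S P\,(\chi_s-sP)\,d\omega=0$;*
- *(c) $F(R_s+\chi_s)=F(R_s)$.*

*Moreover, $(R_*,0)$ has a neighbourhood $U$ in $(0,\infty)\times X$ with the following property. If $(R,\chi)\in U$ and $F(R+\chi)=F(R)$, then either $\chi=0$ or $(R,\chi)=(R_s,\chi_s)$ for some $|s|<\varepsilon$.*

### Previous work

Bohr and Wheeler [1] predicted this branch. With $C^\infty$ curves, the theorem is the main result of Frank [8, Theorem 2].

Frank applies the Crandall–Rabinowitz theorem [4], and the hard hypothesis to verify is the smoothness of $V$ between Hölder spaces. He converts $V$ into a sum of three surface integrals. Then, following an observation of Fall [7], he adapts the kernel estimates that Cabré, Fall and Weth developed for the nonlocal mean curvature [3, Lemmas 4.8 and 4.9, Theorem 4.11]. This adaptation is sketched, and the reader is referred to the proof in [3] for the remaining steps. The derivative of $V$ comes from a separate expansion with remainder estimates. The range of the linearization is found using $L^2$ theory, Morrey's embedding and elliptic regularity.

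De Regibus, Grossi and Musso [5] recently extended the result to higher modes, other dimensions and other kernels. For the present model they quote Frank's smoothness and linearization results and follow his method. I know of no other proof.

### What is new

The scheme, bifurcation from a simple eigenvalue, is still Frank's. The simplification is to keep $V$ as a *volume* integral and to regard its integrand as an element of a suitable Banach algebra. In three dimensions one derivative of the Coulomb kernel is still integrable, so no Hölder estimates for singular kernels are needed.

One short lemma then gives the analyticity of $V$, the formula for its derivative, and the compactness needed for the linear theory. The surface representation, the machinery of [3], the remainder estimates and the Sobolev spaces all disappear. The branch and its uniqueness follow directly from the implicit function theorem.

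Sections 2–4 contain the whole proof. Section 5 is a supplement, giving a short derivation of Frank's second-order expansion and of the Bohr–Wheeler energy formula.

Several ingredients have precedents:

- Pulling a potential back by a radial dilation comes from Lichtenstein's and Heilig's work on rotating stars; see [11].
- Factoring out the reference distance is used in [3, 8] and in work on shape holomorphy [6, 9]. Analytic shape dependence of potentials is known in other settings [6, 9, 10].
- Division by the amplitude $s$ in Section 4 is the idea of Crandall and Rabinowitz [4].

No result from these papers is used.

### Textbook facts used

"Analytic" always means real-analytic between Banach spaces.

**(F1)** The analytic implicit function theorem holds, and sums, products and compositions of analytic maps are analytic [2, Chapter 4]. In a unital Banach algebra of functions whose norm dominates the supremum norm, $a\mapsto a^\gamma$ is analytic near each positive constant, for every real $\gamma$. This is the binomial series.

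**(F2)** The operator $1-\Delta:C^{2,\alpha}(S)\to C^{0,\alpha}(S)$ is an isomorphism (Schauder). It commutes with $O(3)$, so it is also an isomorphism $X\to Y$. An injective compact perturbation of an isomorphism is an isomorphism (the Fredholm alternative).

**(F3)** The Legendre polynomials $P_\ell=P_\ell(\omega_3)$, with $P_2=P$, are orthogonal on $S$. Those of even degree span a uniformly dense subspace of $Y$. They satisfy

$$-\Delta P_\ell=\ell(\ell+1)P_\ell,\qquad \int_S\frac{P_\ell(\eta_3)}{|\omega-\eta|}\,d\eta=\frac{4\pi}{2\ell+1}P_\ell(\omega_3).$$

(To recall the last formula, consider the function equal to $r^\ell P_\ell$ for $r\le1$ and to $r^{-\ell-1}P_\ell$ for $r\ge1$. It is continuous, is harmonic off $S$, and vanishes at infinity. Its radial derivative drops by $(2\ell+1)P_\ell$ across $S$. So it is the potential of the surface density $(2\ell+1)P_\ell/4\pi$.)

## 2. The Coulomb term

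We use the norm $\|u\|_{C^1}=\sup|u|+\sup|\nabla u|$.

**Lemma 1.** *Near each constant $R>0$, the map $V$ is analytic from $C^1(S)$ to $C^{0,1}(S)$, and*

$$DV(R)u\,(\omega)=R\Big(\int_S\frac{u(\eta)}{|\omega-\eta|}\,d\eta-\frac{4\pi}3u(\omega)\Big).\tag{1}$$

*Proof.* For $u\in C^1(S)$ let $T_u(y)=u(\hat y)\,y$. Its derivative is $u(\hat y)I+\hat y\otimes\nabla u(\hat y)$, so $T_u$ is Lipschitz on $\mathbb R^3$ with constant at most $\|u\|_{C^1}$. For $\omega\in S$ and $y\in B\setminus\{0\}$ put

$$d=|\omega-y|,\qquad q_u(\omega,y)=\frac{T_u(\omega)-T_u(y)}{d}.$$

Note that $d>0$, that $|\nabla_\omega d|\le1$, and that $q_u$ is linear in $u$.

For $\varphi>0$, the map $T_\varphi$ sends $B$ bijectively onto $\Omega_\varphi$. In polar coordinates one sees that its Jacobian is $\varphi(\hat y)^3$. Hence

$$V(\varphi)(\omega)=\int_B\frac{\varphi(\hat y)^3\,dy}{|T_\varphi(\omega)-T_\varphi(y)|}=\int_B\varphi(\hat y)^3\,(q_\varphi\cdot q_\varphi)^{-1/2}\,\frac{dy}{d}.\tag{2}$$

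Let $\mathcal A$ be the space of functions $k$ on $S\times(B\setminus\{0\})$ such that $k$ and $\nabla_\omega k$ are continuous and

$$\|k\|=\sup|k|+\sup\,d\,|\nabla_\omega k|<\infty .$$

It is complete, because along a Cauchy sequence both $k$ and $\nabla_\omega k$ converge locally uniformly. By the product rule it is a Banach algebra. We make two observations.

*(i) The linear maps sending $u$ to $u(\hat y)$ and to the components of $q_u$ are bounded from $C^1(S)$ to $\mathcal A$.*

The function $u(\hat y)$ does not depend on $\omega$. For $q_u$ we have $|q_u|\le\|u\|_{C^1}$, and $d\,\nabla_\omega q_u=\nabla_\omega T_u(\omega)-q_u\otimes\nabla_\omega d$ is bounded by $2\|u\|_{C^1}$.

*(ii) The linear map $k\mapsto\int_B (k/d)\,dy$ is bounded from $\mathcal A$ to $C^{0,1}(S)$.*

Indeed,

$$|k/d|\le\frac{\|k\|}{d},\qquad|\nabla_\omega(k/d)|\le\frac{\|k\|}{d^2},\qquad\int_B\frac{dy}{d^{\,j}}\le\int_{|z|<2}\frac{dz}{|z|^j}=8\pi\quad(j=1,2).$$

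So the image of $k$ is bounded by $8\pi\|k\|$. Integrating the gradient bound first along a great-circle arc and then over $y$ shows, by Fubini's theorem, that it is $8\pi\|k\|$-Lipschitz for the geodesic distance.

Now $q_R\cdot q_R$ is the positive constant $R^2$. By (i) and (F1), the map

$$\varphi\mapsto\varphi(\hat y)^3(q_\varphi\cdot q_\varphi)^{-1/2}\in\mathcal A$$

is analytic near $R$. By (ii), $V$ is analytic near $R$, and (2) may be differentiated in $\varphi$ under the integral sign.

Since $V(R\varphi)=R^2V(\varphi)$, it suffices to prove (1) for $R=1$. Differentiating (2) gives

$$DV(1)u\,(\omega)=\int_Bu(\hat y)\Big(\frac3d+y\cdot\nabla_y\frac1d\Big)dy-u(\omega)\int_B\frac{\omega\cdot(\omega-y)}{d^3}\,dy .$$

With $y=r\eta$, the first integral is

$$\int_Su(\eta)\int_0^1\partial_r\frac{r^3}{|\omega-r\eta|}\,dr\,d\eta=\int_S\frac{u(\eta)}{|\omega-\eta|}\,d\eta .$$

The second integral is the field of the uniformly charged unit ball at its surface. It equals $4\pi/3$ by Newton's theorem. ∎

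## 3. The linearization

Apply (F1) in the algebra $C^{1,\alpha}(S)$, treating $\nabla\varphi$ as an $\mathbb R^3$-valued function. This shows that $H$ is analytic from $C^{2,\alpha}$ to $C^{0,\alpha}$ near each constant $R>0$. For $\varphi=R+tu$ we have $W=\varphi+O(t^2)$ in $C^{1,\alpha}$, so

$$DH(R)=R^{-2}(-\Delta-2).$$

Since $F$ commutes with $O(3)$, Lemma 1 now shows that $F$ is analytic from $X$ to $Y$ near $R$. By (1) and (F3),

$$DF(R)P_\ell=\lambda_\ell(R)P_\ell,\qquad\lambda_\ell(R)=(\ell-1)\Big(\frac{\ell+2}{R^2}-\frac{8\pi R}{3(2\ell+1)}\Big).$$

As $4\pi R_*^3/3=10$, we get

$$\lambda_\ell(R_*)=\frac{(\ell-1)(\ell-2)(2\ell+9)}{(2\ell+1)R_*^2},\qquad c:=\lambda_2'(R_*)=-\frac{12}{R_*^3}\ne0.\tag{3}$$

Write $L=DF(R_*)$, so that $LP=0$. Let $p(w)=\int_SPw\big/\int_SP^2$ denote the $P$-coefficient of $w$.

**Lemma 2.** *The operator $Kw=Lw+c\,p(w)P$ is an isomorphism $X\to Y$.*

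*Proof.* By Lemma 1, the operator $K-R_*^{-2}(1-\Delta)$ is bounded from the $C^1$ norm to the norm of $Y$. By Arzelà–Ascoli it is therefore compact from $X$ to $Y$. So by (F2) it suffices to show that $K$ is injective.

By (1), $K$ is symmetric for the $L^2$ inner product. By (3), every $P_\ell$ with $\ell$ even is an eigenfunction of $K$ with nonzero eigenvalue. Hence $Kw=0$ makes $w$ orthogonal to all these $P_\ell$, and $w=0$ by (F3). ∎

## 4. Proof of the theorem

For $(R,\chi)$ near $(R_*,0)$ in $\mathbb R\times X$, write

$$F(R+\chi)-F(R)=M(R,\chi)\chi,\qquad M(R,\chi)=\int_0^1DF(R+t\chi)\,dt .\tag{4}$$

Integrating the power series of $DF$ at $R_*$ term by term shows that $M$ is analytic, with values in the bounded operators $X\to Y$. Also $M(R,0)=DF(R)$.

**Existence.** Let $Z=\{z\in X:p(z)=0\}$. Near $(0,R_*,0)$ in $\mathbb R\times\mathbb R\times Z$, define the analytic map

$$G(s,R,z)=M\big(R,s(P+z)\big)(P+z)\in Y .$$

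We have $G(0,R,z)=\lambda_2(R)P+DF(R)z$. Thus $G(0,R_*,0)=0$, and the derivative of $G$ in $(R,z)$ at this point is

$$(r,z)\mapsto crP+Lz=K(rP+z).$$

By Lemma 2 this is an isomorphism $\mathbb R\times Z\to Y$.

The implicit function theorem gives $\varepsilon,\delta>0$ and an analytic curve $(R_s,z_s)$, $|s|<\varepsilon$, with $(R_0,z_0)=(R_*,0)$. For each such $s$, the point $(R_s,z_s)$ is the unique zero of $G(s,\cdot,\cdot)$ with $|R-R_*|<\delta$ and $\|z\|_X<\delta$.

Put $\chi_s=s(P+z_s)$. Then (a) holds by continuity, (b) holds because $z_s\in Z$, and (c) follows from (4).

**Uniqueness.** Suppose $F(R+\chi)=F(R)$ with $(R,\chi)$ near $(R_*,0)$. Write $\chi=sP+w$, where $s=p(\chi)$ and $w\in Z$. By (4),

$$Kw=L\chi=\big(L-M(R,\chi)\big)\chi .$$

Hence

$$\|w\|_X\le\theta\,\big(|s|\,\|P\|_X+\|w\|_X\big),\qquad\theta=\|K^{-1}\|\,\|L-M(R,\chi)\| .$$

Here $\theta\to0$ as $(R,\chi)\to(R_*,0)$. Choose $U$ so small that on $U$

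$$|p(\chi)|<\varepsilon,\qquad|R-R_*|<\delta,\qquad\theta\le\tfrac12,\qquad2\theta\|P\|_X<\delta .$$

Then $\|w\|_X\le2\theta\|P\|_X|s|$. If $s=0$, this gives $\chi=0$. Otherwise $z=w/s$ satisfies $\|z\|_X<\delta$ and $G(s,R,z)=0$. So $(R,z)=(R_s,z_s)$ and $\chi=\chi_s$. ∎

## 5. Supplement: the second-order terms and the Bohr–Wheeler formula

The proof of the theorem is complete. This section recovers [8, Theorems 3 and 6] without expanding $F$ to second order or $\mathcal I$ to third order for general shapes.

**Proposition.** *As $s\to0$,*

$$R_s=R_*-\frac s7+O(s^2),\qquad\chi_s=sP+\frac{s^2}{R_*}\Big(\frac{216}{595}P_4-\frac2{15}\Big)+O(s^3)\ \text{ in }X.$$

*If the ball $B_{\rho_s}$ has the same volume as $\Omega_s=\Omega_{R_s+\chi_s}$, then*

$$\mathcal I[\Omega_s]-\mathcal I[B_{\rho_s}]=\frac{8\pi}{35R_*}s^3+O(s^4).$$

*Proof.* Write $\langle\cdot\rangle$ for the mean over $S$. We use

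$$P^2=\tfrac{18}{35}P_4+\tfrac27P+\tfrac15,\qquad\langle P^2\rangle=\tfrac15,\qquad\langle P^3\rangle=\tfrac2{35}.$$

*Step 1: the second derivative.* Since $F$ is analytic, we can read off $b=\frac12R_*^3D^2F(R_*)[P,P]$ from any curve of shapes tangent to $P$. We choose the spheroids $x\cdot Ax<1$, where $A=I-\tau N$ and $N=\operatorname{diag}(-1,-1,2)$. Since $\omega\cdot N\omega=2P$, their radial function is

$$\varphi_\tau=(1-2\tau P)^{-1/2}=1+\tau P+\tfrac32\tau^2P^2+O(\tau^3).$$

At the boundary point $x=\varphi_\tau(\omega)\omega$,

$$H(\varphi_\tau)=\frac{3|Ax|^2-x\cdot A^3x}{|Ax|^3},\qquad V(\varphi_\tau)=\int_S\frac{(Ax\cdot e)^2}{(e\cdot Ae)^2}\,de .$$

The first expression is the divergence of the normal $Ax/|Ax|$. The second follows from polar coordinates centred at $x$, because the chord in an inward direction $e$ has length $2|Ax\cdot e|/(e\cdot Ae)$.

We have $N^2=N+2I$, and the average of $e\otimes e$ over rotations about the axis is $(I+P(e)N)/3$. Therefore

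$$|A\omega|^2=1-4\tau P+2\tau^2(P+1),\qquad A\omega\cdot NA\omega=2P-4\tau(P+1)+O(\tau^2),$$

$$3|A\omega|^2-\omega\cdot A^3\omega=2-6\tau P+O(\tau^3),$$

$$\frac3{4\pi}\int_S\frac{e\otimes e}{(e\cdot Ae)^2}\,de=\big(1+\tfrac{12}5\tau^2\big)I+\big(\tfrac45\tau+\tfrac{24}{35}\tau^2\big)N+O(\tau^3).$$

Substituting gives

$$H(\varphi_\tau)=2+4\tau P+\tau^2(17P^2-6P-6)+O(\tau^3),$$

$$R_*^3V(\varphi_\tau)=10-4\tau P+\tau^2\big(-8P^2+\tfrac{12}7P+12\big)+O(\tau^3).$$

By scaling, the sum of the left sides is $R_*F(R_*\varphi_\tau)$, whose $\tau^2$-coefficient is $\frac32R_*^2L(P^2)+b$. By (3), $R_*^2L$ has eigenvalues $18$, $0$, $\frac{34}3$ on $1$, $P$, $P_4$. Hence

$$b=-\tfrac{144}{35}P_4-\tfrac{12}7P+\tfrac{12}5 .$$

*Step 2: the branch.* Write $R_s=R_*+rs+O(s^2)$ and $\chi_s=sP+s^2Q+O(s^3)$, where $Q\in Z$. The $s^2$-coefficient of (c) reads

$$K(rP+Q)=-R_*^{-3}b .$$

By (3) and Lemma 2, $r=-\frac17$ and $R_*Q=\frac{216}{595}P_4-\frac2{15}$.

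*Step 3: the energy.* From $\rho_s^3=\langle(R_s+\chi_s)^3\rangle$ we get

$$\rho_s-R_s=s^2\Big(\langle Q\rangle+\frac{\langle P^2\rangle}{R_*}\Big)+O(s^3)=\frac{s^2}{15R_*}+O(s^3).$$

The classical first variations of the energy and the volume at $\Omega_\varphi$, in the direction $u$, are $\int_SF(\varphi)\varphi^2u$ and $\int_S\varphi^2u$. The function $F$ equals the constant $F(R_s)$ for $\Omega_s$ and the constant $F(\rho_s)$ for $B_{\rho_s}$. The derivative of $R\mapsto F(R)$ at $R_*$ is $\lambda_0(R_*)=18/R_*^2$. Thus

$$\begin{aligned}\frac d{ds}\big(\mathcal I[\Omega_s]-\mathcal I[B_{\rho_s}]\big)&=\big(F(R_s)-F(\rho_s)\big)\frac{d|\Omega_s|}{ds}\\&=\Big(-\frac{18}{R_*^2}\cdot\frac{s^2}{15R_*}\Big)\Big(-\frac{4\pi R_*^2}7\Big)+O(s^3)=\frac{24\pi}{35R_*}s^2+O(s^3).\end{aligned}$$

Integrating from $s=0$ gives the formula. ∎
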